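# A universal L-operator for the elliptic quantum toroidal algebra of $\mathfrak{gl}_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit $L$-operator with entries in the completed algebra $U_{t_1,t_2,p}(\mathfrak{gl}_{1,tor})$, for arbitrary values of both central elements. It satisfies the dynamical relation $RLL=LLR^*$ for the elliptic instanton $R$-matrix, has a Gauss decomposition indexed by partitions, and acts by the $R$-matrix on the level-zero Fock module. This solves a problem posed by Konno and Smirnov.

## 1. Introduction

The algebra $U=U_{t_1,t_2,p}(\mathfrak{gl}_{1,tor})$ of Konno and Oshima [KO] has central elements $\gamma=\hbar^{k/2}$ and $C=\hbar^{l/2}$, where $\hbar=t_1t_2$. The pair $(k,l)$ is the level. The elliptic instanton $R$-matrix $R(u_1,u_2;z)$ is the transition matrix between elliptic stable envelopes [AO] of the rank two instanton moduli spaces. These envelopes were computed by Smirnov [Sm] and Botta [B].

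**Known results.** Konno and Smirnov [KS] used vertex operators to construct a solution of $RLL=LLR^*$ on the free-field modules of level $(1,N)$. Their derivation assumes that $R$ is invariant under $z\mapsto\hbar^{-2}z$ [KS, §6.1]. They then assume that there is a universal $L$-operator, with entries in $U$, which satisfies the same relation and acts by $R$ on the level-zero Fock module. They call its construction "a challenging problem" [KS, §7.2].

Their sequel for $\mathfrak{gl}_N$ [KS2] again constructs $L$ only at level one and assumes the universal form. I know of no later progress. For elliptic algebras of affine type $A$, where $L$ is a finite matrix, formulas at all levels are known [EF, JKOS, KK].

**New results.**

- Theorem 1 constructs the universal $L$-operator at every level $(k,l)\in\mathbb C^2$.
- Theorem 11 gives a closed formula for products of any number of these operators.
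- No assumption on $R$ is used. The invariance assumed in [KS] is in fact false (Remark 14).

I do not construct vertex operators at other levels, and I do not compare $L$ with the level-one integral formula of [KS].

The use of half currents follows [EF, JKOS]. The vanishing condition in §5 and the filtration arguments are elliptic versions of ideas in [FJMM]. Wheel conditions for stable envelopes of bow varieties appear in [BR]. The main new tool is a Wick ordering of half currents that live on two different elliptic curves (§4).

## 2. Setting and main theorem

### 2.1 Notation

Let $t_1,t_2\in\mathbb C^\times$ be algebraically independent over $\mathbb Q$, with fixed square roots. Put $(q_1,q_2,q_3)=(t_1,t_2,\hbar^{-1})$ and $\Gamma=t_1^{\mathbb Z}t_2^{\mathbb Z}$. Let $\gamma,C\in\mathbb C^\times$ be arbitrary. The dynamical parameter $z$ is an indeterminate, and we work over $K=\mathbb C(z)((p))$. Put
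$$p^*=\gamma^{-2}p,\qquad z^*=C^2z .$$
A star on a function means that $p$ is replaced by $p^*$. Define
$$\theta(x)=(x^{1/2}-x^{-1/2})\prod_{n\ge1}(1-p^nx)(1-p^n/x),\qquad 
\zeta(x)=\frac{\theta(q_1x)\theta(q_2x)\theta(q_3x)}{\theta(x)^3},$$
$$\omega(x)=\frac{\zeta(x)}{\zeta(1/x)},\qquad \omega_s(x)=\omega(s/x),\qquad \varphi_u(x)=\frac{\theta(x/\hbar u)}{\theta(x/u)} .$$
A function $h$ has *multiplier* $m=m(h)$ if $h(px)=mh(x)$. Thus $m(\zeta)=m(\omega_s)=1$ and $m(\varphi_u)=\hbar$.

The symbol $\operatorname{Res}_{s=c}X$ means the residue of $X\,ds/s$ at generic values of the other variables, and $\operatorname{Res}_{s\in D}$ is the sum over $c\in D$.

### 2.2 The algebra

In terms of the generators $\alpha_n,x^\pm_n$ of [KS, Definition 2.1], put
$$\beta_n=\frac{\alpha_n}{1-p^n},\qquad f(x)=x^-(x),\qquad e(y)=\frac{(1-\hbar)\,x^+(\gamma y)}{(1-t_1)(1-t_2)},\qquad \psi(x)=C:\!\exp\sum_{n\ne0}\beta_nx^{-n}\!:\,.$$
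Write $f(x)=\sum f_nx^{-n}$, $e(y)=\sum e_ny^{-n}$ and $\kappa_n=\sum_i(q_i^n-q_i^{-n})$. The defining relations become
$$[\beta_n,f(x)]=\frac{\kappa_nx^nf(x)}{n(1-p^n)},\qquad [\beta_n,e(y)]=-\frac{\kappa_ny^ne(y)}{n(1-p^{*n})},$$
$$[\beta_n,\beta_{n'}]=\delta_{n+n',0}\frac{\kappa_n}{n}\Big(\frac1{1-p^n}-\frac1{1-p^{*n}}\Big),$$
$$[e(y),f(x)]=C^{-2}\delta(\gamma^2y/x)\psi(x/p)-\delta(y/x)\psi(x),\tag{1}$$
together with the following quadratic and cubic relations. Let $\eta(x)=\prod_i(px/q_i;p)_\infty/(pq_ix;p)_\infty$. The series
$$Y=\prod_{a<b}\eta(x_b/x_a)^{-1}\,f(x_1)\cdots f(x_n)$$
obeys, in adjacent variables, the same relations as a product of currents $\mathsf f$ satisfying
$$\prod_i(x-q_iy)\,\mathsf f(x)\mathsf f(y)=-\prod_i(y-q_ix)\,\mathsf f(y)\mathsf f(x),\qquad \operatorname{Sym}\frac{x_2}{x_3}[\mathsf f(x_1),[\mathsf f(x_2),\mathsf f(x_3)]]=0.\tag{2}$$
For $e$, replace $(q_i,p)$ by $(q_i^{-1},p^*)$.

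We adjoin an invertible grading element $H$. It commutes with the $\beta_n$, and $Hf_nH^{-1}=\hbar^{1/2}f_n$, $He_nH^{-1}=\hbar^{-1/2}e_n$.

Give $\alpha_n,e_n,f_n$ degree $n$. Complete $U/p^N$ by allowing series whose degrees are bounded below, take the inverse limit over $N$, and invert $p$. Call the result $\widehat U$. After inverting $p$, it acts on every $p$-adically complete graded module whose degrees are bounded above. For $s,u\in\mathbb C^\times$ it contains the invertible elements $\psi(s)$ and
$$k(u)=H:\!\exp\Big(-\sum_{n\ne0}\frac{\beta_nu^{-n}}{(1-t_1^n)(1-t_2^n)}\Big)\!:\,.$$

### 2.3 Shuffle algebras

For $m\in\mathbb C(z)^\times$, let $\mathcal S_m$ be the following graded space. Its degree $n$ part consists of the symmetric meromorphic functions $A(x_1,\dots,x_n)$ over $K$ with multiplier $m$ in each variable, such that on the Tate curve $\mathbb G_m/p^{\mathbb Z}$:

- $A$ has at most double poles on the diagonals $x_a=x_b$;
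- its other poles, of any order, lie on finitely many divisors $x_a=c$ with $c\in\mathbb C^\times$, and we call these *poles at $c$*;
- $A$ vanishes on the *wheels*, where $(x_1/x_2,x_2/x_3,x_3/x_1)$ is a permutation of $(q_1,q_2,q_3)$.

It is an algebra under
$$A*B=\sum_{I\sqcup J}A(x_I)B(x_J)\prod_{a\in I,\,b\in J}\zeta(x_a/x_b).$$
Elements of degree one are *letters*, and their products are *words*. For a function $\chi$ of one variable, $\chi A$ means $A\prod_a\chi(x_a)$. The algebra $\mathcal S^*_m$, and all operations on it, are defined in the same way with $p^*$.

A letter $h\in\mathcal S_m$ has a Laurent expansion $\sum h_nx^n$ on $|p|<|x|<1$, where $|\cdot|$ is the $p$-adic absolute value. Put $f_h=\sum h_nf_n\in\widehat U$. Define $e_g$ similarly for a letter $g\in \mathcal S^*_{m}$. By Lemma 2 below,
$$F(h_1*\dots*h_n)=f_{h_1}\cdots f_{h_n},\qquad E(g_1*\dots*g_n)=e_{g_n}\cdots e_{g_1}$$
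define linear maps on $\mathcal S_m$ and $\mathcal S^*_m$. Set
$$\partial_sA=\frac{A(x,s)}{\prod_b\zeta(x_b/s)},\qquad \partial'_sA=\frac{A(x,s)}{\prod_b\zeta(s/x_b)},$$
both being zero in degree $0$. For a sequence $T=(s_1,\dots,s_n)$ in $\mathbb C^\times$, set
$$\partial_T=(\operatorname{Res}_{s=s_n}\partial_s)\cdots(\operatorname{Res}_{s=s_1}\partial_s),\qquad \Psi_T=\psi(s_n)\cdots\psi(s_1).$$

### 2.4 The formula

Let $\mathbf u=(u_1,\dots,u_d)$, where $u_i\in\mathbb C^\times$ and $u_i/u_j\notin\Gamma$ for $i\neq j$. Put $|\mathbf u|=d$, $\varphi_{\mathbf u}=\prod\varphi_{u_i}$ and $k_{\mathbf u}=k(u_1)\cdots k(u_d)$.

In a $d$-tuple of partitions $\lambda$, identify the box $(i,j)$ of the $a$-th diagram with the number $u_at_1^{1-j}t_2^{1-i}$. A *tableau* of shape $\lambda$ is an ordering $T=(s_1,\dots,s_n)$ of its boxes in which every initial segment is a tuple of partitions. Put
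$$\nu_j=\operatorname{Res}_{x=s_j}\ \varphi_{\mathbf u}(x)\prod_{i<j}\omega(s_i/x),\qquad N_T=\nu_1\cdots\nu_n .$$
For admissible $A\in\mathcal S_m$ and $B\in\mathcal S^*_{m'}$ (defined in §5) with $mm'=\hbar^{d}C^2$, define
$$\boxed{\;L_{\mathbf u}(A,B)=\sum_\lambda\frac1{N^*_T}\,F(\partial_TA)\,\Psi_T\,k_{\mathbf u}\,E(\partial_TB)\;}\tag{3}$$
where $T$ is one tableau of shape $\lambda$. The sum is finite. We show in §5 that $N_T\ne0$ and that the choice of $T$ does not matter.

For admissible $A\in\mathcal S_m$ and $B\in\mathcal S_{m'}$ of the same degree $n$, put
$$\langle A,B\rangle_{\mathbf u}=\sum_{|\lambda|=n}N_T^{-1}\,\partial_TA\cdot\partial_TB .$$
Different degrees are orthogonal.

Let $\widehat{\operatorname{Stab}}(\lambda;z)$ be Smirnov's formula for the elliptic stable envelope of $\lambda\in\operatorname{Hilb}^n(\mathbb C^2)$, normalized as in [KS, §3.2], with framing parameter $u$. Put
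$$W_\lambda(u;z)=\widehat{\operatorname{Stab}}(\lambda;z)\prod_{a\ne b}\frac{\theta(t_1x_a/x_b)\theta(\hbar x_a/x_b)}{\theta(x_a/x_b)^2}.\tag{4}$$
It is written out in §7. There we show that the $W_\lambda$ form a basis of a natural subspace of $\mathcal S_{1/z}$, and we define the dual basis $V_\lambda(u;z)\in\mathcal S_{\hbar z}$ for $\langle\,,\rangle_u$.

Let $\bar R_{\alpha\beta}(u_1,u_2;z)$ be the transition matrix denoted $\bar R^{\beta}_{\alpha}$ in [KS, §6.1]. Its indices are pairs of partitions. Put $R=\rho(u_1/u_2)\bar R$, where
$$\rho(w)=\exp\sum_{n>0}\frac{(1-\hbar^n)\,p^n\,(w^n-w^{-n})}{n(1-t_1^n)(1-t_2^n)(1-p^n)} .$$
This is the matrix $R^+$ of [KS, §7.1], up to a scalar that is independent of $p$ and $z$ and so cancels in (5).

**Theorem 1.** *For arbitrary $\gamma,C\in\mathbb C^\times$, define a matrix indexed by partitions:*
$$L_{\mu\nu}(u;z)=L_u\big(W_\mu(u;z),\,V^*_\nu(u;z^*)\big)\in\widehat U .$$

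1. *For $u_1/u_2\notin\Gamma$,*
$$R(u_1,u_2;z)\,L_1(u_1;z/\hbar)\,L_2(u_2;z)=L_2(u_2;z/\hbar)\,L_1(u_1;z)\,R^*(u_1,u_2;z^*).\tag{5}$$
2. *Formula (3) is a block Gauss decomposition of $L$, and every truncation $(L_{\mu\nu})_{|\mu|,|\nu|\le n}$ is invertible. The generators $\alpha_n,f_n,e_n$ are $K$-multiples of the degree $n$ components of $\log(H^{-1}L_{\emptyset\emptyset})$, $L_{\square\emptyset}L_{\emptyset\emptyset}^{-1}$ and $L_{\emptyset\emptyset}^{-1}L_{\emptyset\square}$, respectively.*
3. *On the Fock module $\mathcal F_v$ of level $(0,-1)$, the operator $L(u;z)$ acts by a scalar multiple of $R(u,v;z)$, in the bases given in §8.*

Equation (5) is the dynamical $RLL$ relation of [KS, §7.2], with $\mathcal L^+(u;z^*)=L(u;z/\hbar)$.

## 3. Half currents

We use the following theorem of Schiffmann, Schiffmann–Vasserot and Neguţ [Sch, SV, N], in the form given in [FJMM, Proposition 3.1]. Put $\zeta_0=\zeta|_{p=0}$.

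> **Shuffle theorem.** The map $\mathsf f_{d_1}\cdots \mathsf f_{d_n}\mapsto\operatorname{Sym}\big(x_1^{d_1}\cdots x_n^{d_n}\prod_{a<b}\zeta_0(x_a/x_b)\big)$ identifies the algebra defined by (2) with the space of functions $P/\prod_{a<b}(x_a-x_b)^2$, where $P$ is a symmetric Laurent polynomial vanishing on the wheels.

**Lemma 2.** *(a) If the poles of $A\in\mathcal S_m$ lie in a finite nonempty set $P\subset\mathbb C^\times$, then $A$ is a linear combination of words whose letters have poles only in $P$.*

*(b) The maps $F$ and $E$ are well defined.*

*Proof.* (a) Let $X$ be the Tate curve with $P$ removed. It is affine, so products $\prod h_a(x_a)$ of letters span the regular sections $w$ of the relevant line bundle on $X^n$. The map $w\mapsto\operatorname{Sym}(w\prod_{a<b}\zeta(x_a/x_b))$ is a map of coherent sheaves on the affine variety $\operatorname{Sym}^nX$. It therefore suffices to prove surjectivity after completing at each $\bar K$-point.

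Since $\Gamma\cap p^{\mathbb Z}=\{1\}$, we can lift the point to $(\bar K^\times)^n$ so that every ratio $x_a/x_b$ lying in $\Gamma p^{\mathbb Z}$ lies in $\Gamma$. Uniformization then identifies the completed local rings with those for $\mathbb G_m$ and trivializes the line bundle. It matches the diagonals and wheels through the point, and each $(\zeta/\zeta_0)(x_a/x_b)$ is a unit there. Surjectivity follows from the shuffle theorem.

(b) The product $f_{h_1}\cdots f_{h_n}$ is the constant term of $wY$, where $w=\prod_ah_a(x_a)\prod_{a<b}\eta(x_b/x_a)$. We have $\zeta(x)=\zeta_0(x)\eta(1/x)\sigma(x)$, where
$$\sigma(x)=\prod_i\frac{(pq_ix;p)_\infty(pq_i/x;p)_\infty}{(px;p)_\infty(p/x;p)_\infty}=\sigma(1/x).$$
So a linear relation among words gives $\operatorname{Sym}(w\prod\zeta_0)=0$ for the corresponding combination $w$. This holds separately for each power of $p$ and each total degree in $x$. Each such component of $w$ is a Laurent polynomial, so it pairs to zero with $Y$ by the shuffle theorem.

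For $E$, inverting the $q_i$ replaces $\zeta(x)$ by $\zeta(1/x)$, which reverses the product. ∎

Directly from the definitions,
$$\partial_s(A*B)=A*\partial_sB+\partial_sA*\omega_sB,\qquad \partial'_s(A*B)=\partial'_sA*B+\omega_s^{-1}A*\partial'_sB.\tag{6}$$
By (6) and Lemma 2(a), the Laurent coefficients of $\partial_sA$ and $\partial'_sA$ at $s=c$ lie in $\mathcal S_m$, and their new poles lie in $c\Gamma$. Linear maps are applied to such expansions coefficientwise.

We have $\log\big((x;p)_\infty(p/x;p)_\infty\big)=-\sum_{n\neq0}x^n/n(1-p^n)$. The relations involving $\beta_n$ therefore give
$$\begin{aligned}
\psi(s)F(A)&=F(\omega_sA)\psi(s), & E(B)\psi(s)&=\psi(s)E(\omega^*_sB),\\
k(u)F(A)&=F(\varphi_uA)k(u), & E(B)k(u)&=k(u)E(\varphi^*_uB),\\
\psi(s)\psi(r)&=\tfrac{\omega}{\omega^*}(s/r)\,\psi(r)\psi(s),\quad & k(u)\psi(s)&=\tfrac{\varphi_u}{\varphi^*_u}(s)\,\psi(s)k(u),
\end{aligned}\tag{7}$$
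and
$$\rho(u_1/u_2)\,k(u_1)k(u_2)=\rho^*(u_1/u_2)\,k(u_2)k(u_1).\tag{8}$$
The ratios $\omega/\omega^*$ and $\varphi_u/\varphi_u^*$ have no zeros or poles on $\mathbb C^\times$.

From now on $D\subset\mathbb C^\times$ is a nonempty finite union of $\Gamma$-cosets, and $D'=\mathbb C^\times\setminus D$. We call $A$ *regular on $D$* if it has no pole at any point of $D$, and likewise for $D'$.

**Lemma 3.** *If $m(A)m(g)=C^2$, then*
$$[e_g,F(A)]=\operatorname{Res}_{s\in D}\,g(s)F(\partial_sA)\psi(s)+\operatorname{Res}_{r\in D'}\,g(r)\psi(r)F(\partial'_rA).$$

*Proof.* First let $A=h$ be a letter. Each coefficient of $h$ in $p$ is a rational function of $x$, and $\sum h_nx^n$ is the coefficientwise expansion at $0$. Let $\sum h^\infty_nx^n$ be the expansion at $\infty$, which is the Laurent expansion on $1<|x|<|p|^{-1}$. Quasi-periodicity gives $p^nh_n=m(h)h_n^\infty$, and likewise $p^{*n}g_n=m(g)g^\infty_n$.

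Write $\psi(x)=\sum\psi_nx^{-n}$. By (1), $[e_a,f_b]=(C^{-2}p^{*a}p^b-1)\psi_{a+b}$. The residue theorem on $\mathbb P^1$ now gives
$$[e_g,f_h]=\sum_{a,b}(g_a^\infty h_b^\infty-g_ah_b)\psi_{a+b}=\operatorname{Res}_{s\in\mathbb C^\times}\,g(s)h(s)\psi(s).\tag{9}$$
For words, use induction with (6) and (7), noting that $F(\partial_sA)\psi(s)=\psi(s)F(\partial'_sA)$. ∎

## 4. Wick ordering

**Lemma 4.** *Let $mm'=C^2$. There is a bilinear map $\Omega:\mathcal S_m\times\mathcal S^*_{m'}\to\widehat U$ with $\Omega(A,1)=F(A)$ and $\Omega(1,B)=E(B)$, such that for letters $h,g$:*
$$\Omega(h*A,B)=f_h\,\Omega(A,B)+\operatorname{Res}_{s\in D}\,h(s)\psi(s)\,\Omega(A,\partial_sB),\tag{I}$$
$$\Omega(A,B*g)=e_g\,\Omega(A,B)-\operatorname{Res}_{r\in D'}\,g(r)\psi(r)\,\Omega(\partial'_rA,B).\tag{II}$$

*Proof.* Work first in the tensor algebras on the spaces of letters, with $\partial$ and $\partial'$ defined by (6). Define $\Omega$ by $\Omega(A,1)=F(A)$ and (II). Then $\Omega(1,B)=E(B)$.

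We prove (I) by induction on the length of $B$. The case $B=1$ is clear. Below, $s$ runs over $D$ and $r$ over $D'$. Put
$$X=\operatorname{Res}_s\,h(s)\,e_g\psi(s)\,\Omega(A,\partial_sB)-\operatorname{Res}_r\,g(r)\,f_h\psi(r)\,\Omega(\partial'_rA,B),$$
$$Z=g(r)h(s)\,\Omega(\partial'_rA,\partial_sB).$$
Expand $\Omega(h*A,B*g)$ by (II), then use (6), the inductive hypothesis and (7). The result is
$$\big(e_gf_h-\operatorname{Res}_r\,gh\psi\big)\Omega(A,B)+X-\operatorname{Res}_r\operatorname{Res}_s\,\omega(s/r)\psi(r)\psi(s)Z .$$
Now take the right side of (I) for the pair $(h*A,B*g)$ and expand it by (6), (II) and (7). The result is
$$\big(f_he_g+\operatorname{Res}_s\,gh\psi\big)\Omega(A,B)+X-\operatorname{Res}_s\operatorname{Res}_r\,\omega^*(s/r)\psi(s)\psi(r)Z .$$
The first terms agree by (9). The last terms agree by (7), and the two residues commute because $s/r\notin\Gamma$. This proves (I).

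By (II), Lemma 2(b) and induction on the length of $B$, the value $\Omega(A,B)$ depends on $A$ only through its image in $\mathcal S_m$. By (I) and induction on the length of $A$, the same holds for $B$. ∎

**Lemma 5.** *If $A_1,B_2$ are regular on $D$ and $A_2,B_1$ are regular on $D'$, then*
$$\Omega(A_1,B_1)\,\Omega(A_2,B_2)=\Omega(A_1*A_2,\,B_2*B_1).$$

*Proof.* By Lemma 2(a), we may take $A_1$ to be a word in letters regular on $D$, and $B_1$ a word in letters regular on $D'$. We induct on the length of $A_1$.

If $A_1=1$, apply (II) to the letters of $B_1$. The residue terms vanish, because these letters and $A_2$ are regular on $D'$.

To pass from $A_1$ to $h*A_1$, apply (I) on both sides. In
$$\partial_s(B_2*B_1)=B_2*\partial_sB_1+\partial_sB_2*\omega^*_sB_1$$
the second term is regular at $s\in D$. So is $h(s)$, hence this term contributes no residue. The Laurent coefficients of $\partial_sB_1$ at points of $D$ are regular on $D'$, so the inductive hypothesis applies to the remaining terms. ∎

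## 5. Residues along tableaux

Assume that $D$ contains all the $u_i$ under discussion. Call $A$ **$\mathbf u$-admissible** if its only poles in $D$ are at most simple poles at the $u_i$, and
$$\operatorname{Res}_{x_1=u_i}A\ \text{ vanishes at }\ x_2=\hbar u_i .\tag{10}$$
For empty $\mathbf u$ this means regular on $D$. Everything in this section also holds with stars.

**Lemma 6.** *If $A$ is $\mathbf u'$-admissible and $A'$ is $\mathbf u''$-admissible, then $A*\varphi_{\mathbf u'}A'$ is $(\mathbf u',\mathbf u'')$-admissible. The Laurent coefficients of $\partial'_rA$ at points of $D'$ are $\mathbf u'$-admissible.*

*Proof.* Only (10) for the product needs comment, and we check it term by term.

- If $x_1$ is in the second factor and $x_2$ in the first, the term contains $\zeta(\hbar)=0$.
- If $x_2$ is in the second factor and $u_i\in\mathbf u'$, the term contains $\varphi_{u_i}(\hbar u_i)=0$.
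- In the other cases, either the term has no pole at $x_1=u_i$, or (10) for $A$ or $A'$ applies. ∎

**Lemma 7.** *Let $A$ be $\mathbf u$-admissible.*

*(a) If $T$ is a tableau of shape $\lambda$, the poles of $\partial_TA$ in $D$ are simple and lie at addable boxes of $\lambda$. Hence $\partial_TA=0$ for any sequence $T$ in $D$ that is not a tableau.*

*(b) If two tableaux differ by swapping consecutive entries, then $\partial_{(\dots,s,s',\dots)}A=\omega(s/s')\,\partial_{(\dots,s',s,\dots)}A$.*

*Proof.* Induct on $|\lambda|$. Two distinct addable boxes of the same shape never have ratio $q_i^{\pm1}$.

(b) Just before the swap, the function has at most simple poles at the addable boxes $s$ and $s'$. The two orders of taking residues differ only in the factors $1/\zeta(s'/s)$ and $1/\zeta(s/s')$. This gives (b). Any two tableaux of one shape are joined by such swaps, so $\partial_TA$ depends only on $\lambda$, up to a nonzero constant.

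(a) Let $s$ be any removable box of $\lambda$, and take $T$ to end with $s$. The last residue can create a pole of order at most three at $s$, which is cancelled by the triple zero of $1/\zeta(x/s)$. So the poles of $\partial_TA$ in $D$ are simple, and a pole that is not an addable box must be one of
$$s/q_1=s+(0,1),\qquad s/q_2=s+(1,0),\qquad s/q_3=s-(1,1).$$

Suppose $\lambda$ has two removable boxes $s\ne s'$. Such a pole then equals both $s/q_a$ and $s'/q_b$ for some $a,b$. Removable boxes of one diagram are incomparable, which forces $\{a,b\}=\{1,2\}$. But then the common point is addable.

It remains to treat a single rectangle with corner $s=(i,j)$. If $i=j=1$, then (10) removes the pole at $s/q_3=\hbar s$.

If $i>1$, take $T=(T',s',s)$ with $s'=(i-1,j)$, and put $A'=\partial_{T'}A$. By induction $A'$ has no pole at $s$, $s/q_1$ or $s/q_3$. Hence
$$\partial_TA=\text{const}\cdot\frac{\operatorname{Res}_{y=s'}A'(y,s,x)}{\prod_b\zeta(x_b/s')\zeta(x_b/s)} .$$
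For $x_b=s/q_1$ or $s/q_3$, the triple $(s',s,x_b)$ is a wheel, so the numerator vanishes, while $\zeta(x_b/s')\ne0$. Both poles are therefore absent.

In the same way, if $j>1$ the poles at $s/q_2$ and $s/q_3$ are absent. The remaining candidates are addable. ∎

Put $\varphi_\lambda=\varphi_{\mathbf u}\prod_{c\in\lambda}\omega_c$. This product telescopes to the usual Fock eigenvalue:
$$\varphi_\lambda(x)=\prod_{s\text{ addable}}\frac{\theta(x/\hbar s)}{\theta(x/s)}\prod_{s\text{ removable}}\frac{\theta(\hbar x/s)}{\theta(x/s)} .$$
It has a pole of order exactly one at each addable box, so $N_T\ne0$.

Say that a family $X_T$ has *weight* $\chi$ if $X_{(\dots,s,s',\dots)}=\chi(s/s')X_{(\dots,s',s,\dots)}$. From its definition, $N_T$ has weight $\omega^2$. By Lemma 7 and (7), both $F(\partial_TA)\Psi_T$ and $E(\partial_TB)$ have weight $\omega^*$. Therefore (3) does not depend on the chosen tableaux, and neither does $\langle\,,\rangle_{\mathbf u}$.

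If $X_T$ has weight $\omega$ and $s_j$ is a removable box of the shape of $T$, then
$$\nu_jN_T^{-1}X_T=N_{T\setminus s_j}^{-1}X_{T'},\qquad T'=(T\setminus s_j,\,s_j).\tag{11}$$
Indeed, with $G=\prod_{i>j}\omega(s_j/s_i)$ we have $X_T=GX_{T'}$, $N_T=G^2N_{T'}$ and $N_{T'}=N_{T\setminus s_j}\nu_jG^{-1}$.

Let $A$ be $\mathbf u$-admissible, and let $A'$ and the letter $h$ be regular on $D$. Iterating (6) gives, for $T$ of shape $\lambda$,
$$\partial_T(A'*A)=A'*\partial_TA,\tag{12}$$
$$\partial_T(A*\varphi_{\mathbf u}h)=\partial_TA*\varphi_\lambda h+\sum_{s_j\text{ removable}}h(s_j)\,\nu_j\,\partial_{T\setminus s_j}A.\tag{13}$$
Here we use Lemma 7(a): all the poles met are simple, and $T\setminus s_j$ is a tableau only if $s_j$ is removable.

**Lemma 8.** *Every $\mathbf u$-admissible $A$ is a finite sum of terms $A'*\varphi_{\mathbf u}A''$ with $A',A''$ regular on $D$.*

*Proof.* Induct on the largest size $l$ of a tableau with $\partial_TA\neq0$. If $l=0$, then $A$ is regular on $D$.

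Otherwise fix a shape of size $l$ and a tableau $T=(s_1,\dots,s_l)$ of that shape. By maximality and Lemma 7, $\partial_TA$ is regular on $D$. By Riemann–Roch there are letters $h_i$, regular on $D$ and of multiplier $m(A)\hbar^{-|\mathbf u|}$, that equal $1$ at $s_i$ and $0$ at all other boxes of all shapes of size $l$.

Put $A''_T=h_1*\dots*h_l$. By (13), $\partial_T(\varphi_{\mathbf u}A''_T)=N_T$, and the corresponding residue is zero for every other shape of size $l$. By (12), subtracting $\sum N_T^{-1}\,\partial_TA*\varphi_{\mathbf u}A''_T$, summed over the shapes of size $l$, lowers $l$. ∎

## 6. Fusion

By (12), if $A'$ and $B'$ are regular on $D$, then
$$L_{\mathbf u}(A'*A,\,B'*B)=F(A')\,L_{\mathbf u}(A,B)\,E(B').\tag{14}$$

**Lemma 9.** *For $\mathbf u$-admissible $A,B$ and a letter $g$ regular on $D$ with $m(A)m(g)=C^2$,*
$$L_{\mathbf u}(A,\,B*\varphi^*_{\mathbf u}g)=e_g\,L_{\mathbf u}(A,B)-\operatorname{Res}_{r\in D'}\,g(r)\psi(r)\,L_{\mathbf u}(\partial'_rA,B).$$

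*Proof.* By Lemmas 3 and 7,
$$e_gF(\partial_TA)=F(\partial_TA)e_g+\sum_{s\text{ addable}}g(s)F(\partial_{(T,s)}A)\psi(s)+\operatorname{Res}_{r\in D'}\,g(r)\psi(r)F(\partial'_r\partial_TA).$$
For $r\in D'$ the definitions give $\partial'_r\partial_T=\partial_T\partial'_r$. By (7), $e_g\Psi_Tk_{\mathbf u}=\Psi_Tk_{\mathbf u}e_{\varphi^*_\lambda g}$. So the right side of the lemma equals
$$\sum_\lambda\frac1{N_T^*}F(\partial_TA)\Psi_Tk_{\mathbf u}E(\partial_TB*\varphi_\lambda^*g)+\sum_\lambda\sum_{s\text{ addable}}\frac{g(s)}{N^*_T}F(\partial_{(T,s)}A)\Psi_{(T,s)}k_{\mathbf u}E(\partial_TB).$$
Expand the left side by (13). The first term of (13) gives the first sum. The other terms give the second sum, by the starred form of (11) with $X_T=F(\partial_TA)\Psi_T$. ∎

Let $\mathbf u=(\mathbf u',\mathbf u'')$, where either part may be empty. Write $k',\varphi'$ for $k_{\mathbf u'},\varphi_{\mathbf u'}$, and similarly $k'',\varphi''$.

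**Lemma 10.** *If $A$ is $\mathbf u''$-admissible, $B$ is $\mathbf u'$-admissible and $m(A)m(B)=C^2$, then*
$$k'\,\Omega(A,B)\,k''=L_{\mathbf u}(\varphi'A,\ \varphi''^*B).$$

*Proof.* For $g$ regular on $D$, both sides satisfy the recursion
$$M(A,\,B*\varphi'^*g)=e_gM(A,B)-\operatorname{Res}_{r\in D'}\,g(r)\varphi'(r)\psi(r)M(\partial'_rA,B).$$
For the left side this follows from (II) and (7). For the right side it is Lemma 9. By Lemmas 8 and 2(a), we may therefore assume that $B$ is regular on $D$.

If $\mathbf u'$ is empty, the same recursion reduces further to $B=1$. Both sides then equal $F(A)k''$.

For general $\mathbf u'$, the function $\varphi''^*B$ is now $\mathbf u''$-admissible. So only tableaux $T=(s_1,\dots,s_n)$ for $\mathbf u''$ contribute on the right. For these:

- $\partial_T(\varphi'A)=\prod_i\varphi'(s_i)\cdot\varphi'\partial_TA$;
- passing from $\mathbf u''$ to $\mathbf u$ multiplies $N^*_T$ by $\prod_i\varphi'^*(s_i)$;
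- $k'\Psi_T=\prod_i(\varphi'/\varphi'^*)(s_i)\,\Psi_Tk'$.

Hence the right side is $k'L_{\mathbf u''}(A,\varphi''^*B)$. By the case already proved, this equals $k'\Omega(A,B)k''$. ∎

Call an admissible function a **weight function** if it is also regular on $D'$. This notion does not depend on $D$.

**Theorem 11 (fusion).** *Let $A_1,B_1$ be weight functions for $\mathbf u'$ and $A_2,B_2$ weight functions for $\mathbf u''$, with $B_1,B_2$ in the starred algebras. Suppose that*
$$m(A_1)=\hbar^{|\mathbf u'|}m(A_2),\qquad m(B_2)=\hbar^{|\mathbf u''|}m(B_1),\qquad m(A_2)m(B_1)=C^2 .$$
*Then*
$$L_{\mathbf u'}(A_1,B_1)\,L_{\mathbf u''}(A_2,B_2)=L_{\mathbf u}\big(A_1*\varphi'A_2,\ B_2*\varphi''^*B_1\big).$$

*Proof.* We prove this more generally for admissible $A_1$ and $B_2$. By Lemma 8 and (14), we may assume that $A_1=\varphi'A$ and $B_2=\varphi''^*B$, with $A,B$ regular on $D$.

Apply Lemma 10 to each factor, with one part of the tuple empty. The left side becomes $k'\,\Omega(A,B_1)\,\Omega(A_2,B)\,k''$. By Lemma 5 this equals $k'\,\Omega(A*A_2,\,B*B_1)\,k''$.

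By Lemma 6, $A*A_2$ is $\mathbf u''$-admissible and $B*B_1$ is $\mathbf u'$-admissible. Lemma 10 then gives $L_{\mathbf u}\big(\varphi'(A*A_2),\varphi''^*(B*B_1)\big)$, which is the right side. ∎

The arguments on the right are again weight functions, so the theorem can be iterated.

## 7. Stable envelopes and the RLL relation

Let $\mathcal W_n(\mathbf u;m)$ be the space of weight functions of degree $n$ and multiplier $m$.

**Lemma 12.** *If $m\in\mathbb C(z)$ is not constant, the map $A\mapsto(\partial_TA)_{|\lambda|=n}$ is injective on $\mathcal W_n(\mathbf u;m)$. So $\dim\mathcal W_n(\mathbf u;m)$ is at most the number of shapes of size $n$.*

*Proof.* For $A\ne0$, take a longest tableau $T$ with $\partial_TA\ne0$. By Lemma 7, $\partial_TA$ has poles only on the diagonals. Suppose it has $l\ge1$ variables. For generic $x$, the function $\tau\mapsto\partial_TA(\tau x)$ is holomorphic and has multiplier $m^l\notin p^{\mathbb Z}$. It is therefore zero, a contradiction. ∎

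We now recall Smirnov's formula [Sm, §4; KS, §3.2]. For a box $a=(i,j)$ put $\ell_a=i-j-\epsilon(i+j-2)$, with $\epsilon>0$ small. Let $\Upsilon_\lambda$ be the set of spanning trees obtained from the adjacency graph of $\lambda$ by deleting one of the two edges of each path $(i,j),(i+1,j),(i+1,j+1)$. The trees are rooted at $o=(1,1)$.

For an edge $e=\{a,b\}$, put $X_e=t_1x_b/x_a$ if $b=a+(0,1)$, and $X_e=t_2x_b/x_a$ if $b=a+(1,0)$. Let $\varepsilon_e=1$ if $a$ is nearer to the root in the tree, and $\varepsilon_e=-1$ otherwise. Let $\Phi(x,y)=\theta(xy)/\theta(x)\theta(y)$. Up to a nonzero constant, (4) reads
$$W_\lambda=\operatorname{Sym}\sum_{t\in\Upsilon_\lambda}S_\lambda\,\Phi(x_o/u,y_o)\prod_{e\in t}\varepsilon_e\Phi(X_e^{\varepsilon_e},y_e),$$
$$S_\lambda=\prod_{\ell_a+1<\ell_b}\theta(t_1x_a/x_b)\prod_{\substack{\ell_a+1>\ell_b\\ a\ne b}}\theta(t_2x_b/x_a)\prod_{\ell_a>\ell_b}\frac{\theta(\hbar x_a/x_b)}{\theta(x_a/x_b)^3}\prod_{\ell_a>0}\varphi_u(x_a).$$
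Here $y_e$ is the product of $z\hbar^{v(c)}$ over the boxes $c$ that $e$ separates from the root, and $y_o$ is the product over all boxes. The integers $v(c)$ do not depend on the tree. They are fixed by the requirement that each term has multiplier $1/z$ (compare [KS, Proposition 5.1]).

**Proposition 13.** *The functions $W_\lambda(u;z)$ with $|\lambda|=n$ form a basis of $\mathcal W_n(u;1/z)$.*

*Proof.* **Poles.** Each denominator $\theta(X_e)$ cancels a factor of $S_\lambda$. A symmetric function has a pole of even order on each diagonal, so the triple poles become at most double. The only other poles are simple ones at $x_a=u$, for $\ell_a\ge0$.

**Condition (10).** Let $x_a=u$ with $\ell_a\ge0$, and let $x_b=\hbar u$. If $\ell_b>0$, then $\varphi_u(x_b)=0$. Otherwise $\ell_a>\ell_b$, and $\theta(\hbar x_a/x_b)=0$.

**Wheels.** Consider the term of a tree $t$, before symmetrization, on the wheel $x_a/x_b=t_1$, $x_b/x_c=t_2$. If the term is nonzero, each of the factors $\theta(t_1x_b/x_a)$, $\theta(t_2x_c/x_b)$ and $\theta(\hbar x_c/x_a)$ is either absent or cancelled. This means:

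- $\ell_a\le\ell_b+1-\epsilon$, or else $b=a+(0,1)$, $ab\in t$ and $\ell_a=\ell_b+1+\epsilon$;
- $\ell_c\ge\ell_b+1+\epsilon$, or else $c=b+(1,0)$, $bc\in t$ and $\ell_c=\ell_b+1-\epsilon$;
- $\ell_c<\ell_a$.

The third condition forces the second alternative in each of the first two. For the wheel $x_a/x_b=t_2$, $x_b/x_c=t_1$, the same argument works with $\ell_b-1$ in place of $\ell_b+1$ and the two directions exchanged. In both cases $c=a+(1,1)$, and $t$ contains the path $a,b,c$.

Let $d$ be the fourth corner of this square. By the definition of $\Upsilon_\lambda$, the tree $t$ contains exactly one of $ad$ and $dc$. Exchanging these two edges is an involution on the contributing trees. It does not change $\varepsilon_e$ or $y_e$ for edges outside the square.

On the wheel, each of $e=ab,bc$ contributes $\varepsilon_e\theta(X_e)\Phi(X_e^{\varepsilon_e},y_e)=1$ in both trees. The two exchanged edges cut off the same set of boxes, so they have the same $y_e$. They have opposite signs $\varepsilon_e$, and $X_{ad}X_{dc}=1$ on the wheel. So the two terms cancel.

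**Basis.** The restrictions of the stable envelopes to the fixed points form a triangular matrix with nonzero diagonal [AO, Sm]. So the $W_\lambda$ are linearly independent for generic complex parameters. A determinant of their values at generic points is then nonzero, and so is its expansion in $p$. Thus they are independent over $K$, and Lemma 12 finishes the proof. ∎

It follows that the map of Lemma 12 is bijective on $\mathcal W_n(u;1/z)$. After substituting for $z$, it is also bijective on $\mathcal W_n(u;\hbar z)$. So $\langle\,,\rangle_u$ pairs these two spaces perfectly, and this defines the dual basis $V_\lambda(u;z)\in\mathcal W_n(u;\hbar z)$.

### Proof of Theorem 1(1)

For a pair of partitions $\alpha=(\alpha',\alpha'')$, put
$$\begin{aligned}
W^{12}_\alpha&=W_{\alpha'}(u_1;z/\hbar)*\varphi_{u_1}W_{\alpha''}(u_2;z), &\quad V^{21}_\alpha&=V_{\alpha''}(u_2;z)*\varphi_{u_2}V_{\alpha'}(u_1;z/\hbar),\\
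W^{21}_\alpha&=W_{\alpha''}(u_2;z/\hbar)*\varphi_{u_2}W_{\alpha'}(u_1;z), & V^{12}_\alpha&=V_{\alpha'}(u_1;z)*\varphi_{u_1}V_{\alpha''}(u_2;z/\hbar).
\end{aligned}$$

For $\gamma=C=1$, the algebra has the character $e_n,f_n,\beta_n\mapsto0$, $H\mapsto1$. It sends $L_{\mathbf u}(A,B)$ to $\langle A,B\rangle_{\mathbf u}$. Applying it to Theorem 11 gives
$$\langle W^{12}_\alpha,V^{21}_\beta\rangle=\delta_{\alpha\beta}=\langle W^{21}_\alpha,V^{12}_\beta\rangle .$$
By Lemma 12, all four families are therefore bases of their spaces of weight functions. With $M_{\alpha\beta}=\langle W^{21}_\alpha,V^{21}_\beta\rangle$ we get
$$W^{21}_\alpha=\sum_\beta M_{\alpha\beta}W^{12}_\beta,\qquad V^{21}_\nu=\sum_\beta V^{12}_\beta M_{\beta\nu}.\tag{15}$$

Botta's shuffle formula, in the form [KS, Proposition 3.4], says that $W^{12}_\alpha$ and $W^{21}_\alpha$ are the rank two envelopes $\widehat{\operatorname{Stab}}$ for the two chambers, multiplied by the symmetric factor in (4). Divide the first identity in (15) by that factor and restrict to the fixed points. The result is the equation defining $\bar R$. Hence $M=\bar R(u_1,u_2;z)$.

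Return to arbitrary $\gamma$ and $C$. Let $V^{*21},V^{*12},\bar R^*$ be obtained by the substitution $(p,z)\mapsto(p^*,z^*)$. By Theorem 11,
$$\big(L_1(u_1;z/\hbar)L_2(u_2;z)\big)_{\beta\nu}=L_{(u_1,u_2)}(W^{12}_\beta,V^{*21}_\nu),$$
$$\big(L_2(u_2;z/\hbar)L_1(u_1;z)\big)_{\alpha\beta}=L_{(u_2,u_1)}(W^{21}_\alpha,V^{*12}_\beta).$$
By (15), the $(\alpha,\nu)$ entries of the two sides of (5) are
$$\rho\,L_{(u_1,u_2)}(W^{21}_\alpha,V^{*21}_\nu)\qquad\text{and}\qquad\rho^*L_{(u_2,u_1)}(W^{21}_\alpha,V^{*21}_\nu).$$
The order of $u_1,u_2$ enters (3) only through $k_{\mathbf u}$. So these are equal by (8). ∎

### Proof of Theorem 1(2)

By (3), $L=\mathsf F\,\mathsf K\,\mathsf E$, where
$$\mathsf F_{\mu\lambda}=F(\partial_TW_\mu),\qquad \mathsf K_{\lambda\lambda}=\Psi_Tk(u)/N_T^*,\qquad \mathsf E_{\lambda\nu}=E(\partial_TV^*_\nu).$$
The matrix $\mathsf K$ is diagonal and invertible. The entry $\mathsf F_{\mu\lambda}$ vanishes for $|\lambda|>|\mu|$. The blocks with $|\lambda|=|\mu|$ are invertible matrices over $K$, because the map of Lemma 12 is bijective. The transposed statements hold for $\mathsf E$. So every truncation of $L$ is a product of three invertible matrices.

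Finally, $L_{\emptyset\emptyset}=k(u)$, $L_{\square\emptyset}=F(W_\square)k(u)$ and $L_{\emptyset\square}=k(u)E(V^*_\square)$. The letters $W_\square$ and $V^*_\square$ are multiples of Kronecker functions. All Laurent coefficients of such a function are nonzero, since $\Phi(x,y)\propto\sum_{n\in\mathbb Z} x^n/(1-yp^n)$. ∎

**Remark 14.** In degree one, (15) can be solved by taking residues at $u_1$ and $u_2$. With $w=u_1/u_2$, this gives
$$\bar R_{(\emptyset,\square),(\square,\emptyset)}=\frac{\theta(\hbar)\,\theta(zw)}{\theta(z)\,\theta(\hbar w)} .$$
This entry is not invariant under $z\mapsto\hbar^{-2}z$. So the assumption $R(z\hbar^{c^{(1)}+c^{(2)}})=R(z)$ of [KS, §6.1], in which $c^{(1)}=c^{(2)}=-1$, does not hold.

## 8. The level-zero Fock module

We prove Theorem 1(3). Here $\gamma=1$, $C=\hbar^{-1/2}$ and $z^*=z/\hbar$.

The module $\mathcal F_v$ [KS, §2.4] has a basis $|\mu\rangle$ indexed by partitions, with boxes based at $v$. The current $\psi(x)$ acts diagonally by $\varphi_\mu(x)$. The current $e(x)$ adds a box $s$, and $f(x)$ removes one, each with a nonzero multiple of $\delta(s/x)$. We let $H$ fix $|\emptyset\rangle$.

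The algebra $\widehat U$ acts when $v$ is a formal variable. Let $\varkappa$ be the eigenvalue of $k(u)$ on $|\emptyset\rangle$. Each $p$-coefficient of a matrix element of $\varkappa^{-1}L$ is the expansion of a rational function of $v$. We may therefore compute with $v\in\mathbb C^\times\setminus u\Gamma$ and $D=u\Gamma\cup v\Gamma$.

For tableaux $S$ based at $v$, define multiples $|S\rangle$ of the basis vectors by
$$e_g|S\rangle=\sum_{s\text{ addable}}g(s)\,|(S,s)\rangle .$$
The quadratic relation shows that the family $|S\rangle$ has weight $\omega$. By (1), if $S$ has shape $\mu$, the coefficient of $|S\rangle$ in $f_h|(S,s)\rangle$ is $h(s)\operatorname{Res}_s\varphi_\mu$. Moving $s_j$ to the end, as in the proof of (11), gives
$$f_h|S\rangle=\sum_{s_j\text{ removable}}h(s_j)\,\nu_j\,|S\setminus s_j\rangle .$$
Let $A,B$ be of degree $n$ and regular on $v\Gamma$. Induction on words, using (13) and (11), gives
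$$\langle\emptyset|F(A)|S\rangle=\partial_S(\varphi_vA)\quad(|S|=n),\qquad E(B)|\emptyset\rangle=\sum_{|\mu|=n}N_S^{-1}\,\partial_S(\varphi_vB)\,|S\rangle.\tag{16}$$

Let $T$ be a tableau of shape $\lambda$ based at $u$. Put $P=\prod_{s\in T}\varphi_v(s)$ and $Q=\prod_{s\in S}\varphi_\lambda(s)$. By (7), $\Psi_Tk(u)|S\rangle=\varkappa PQ^{-1}|S\rangle$. For the pair $(u,v)$, the definitions give
$$N_{(T,S)}=PQ\,N_TN_S,\qquad \partial_{(T,S)}(\varphi_vA)=P\,\partial_S(\varphi_v\partial_TA).$$
Inserting (16) into (3), we obtain for $u$-admissible $A,B$
$$\langle\emptyset|L_u(A,B)|\emptyset\rangle=\varkappa\,\langle\varphi_vA,\varphi_vB\rangle_{(u,v)} .\tag{17}$$

Define a basis of $\mathcal F_v$ by
$$b_\nu(z)=\sum_{|\mu|=|\nu|}N_S^{-1}\,\partial_SV_\nu(v;z)\,|S\rangle .$$
By Lemma 8, there are $A,B$ regular on $D$ with
$$W_{\alpha''}(v;z/\hbar)\equiv\varphi_vA,\qquad V_{\beta''}(v;z)\equiv\varphi_vB,$$
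modulo terms $A'*\varphi_vA''$ with $\deg A'>0$. By (12), such terms do not contribute to the pairings, even after multiplication on the right.

By (16), $E(B)|\emptyset\rangle=b_{\beta''}(z)$, and $\langle\emptyset|F(A)$ is the $\alpha''$-th coordinate in the basis $b(z/\hbar)$. By (14) and (17), with $(u_1,u_2)=(u,v)$,
$$\langle\emptyset|F(A)\,L_{\alpha'\beta'}(u;z)\,E(B)|\emptyset\rangle=\varkappa\,\langle W^{21}_\alpha,V^{21}_\beta\rangle=\varkappa\,\bar R_{\alpha\beta}(u,v;z).$$
That is,
$$L_{\alpha'\beta'}(u;z)\,b_{\beta''}(z)=\varkappa\sum_{\alpha''}\bar R_{\alpha\beta}(u,v;z)\,b_{\alpha''}(z/\hbar).$$
This completes the proof of Theorem 1. ∎

## References

- [AO] M. Aganagic, A. Okounkov, *Elliptic stable envelopes*, J. Amer. Math. Soc. 34 (2021).
- [B] T. M. Botta, *Shuffle products for elliptic stable envelopes of Nakajima varieties*, arXiv:2104.00976.
- [BR] T. M. Botta, R. Rimányi, *Hall algebra multiplication for stable envelopes on bow varieties*, arXiv:2504.14428.
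- [EF] B. Enriquez, G. Felder, *Elliptic quantum groups $E_{\tau,\eta}(\mathfrak{sl}_2)$ and quasi-Hopf algebras*, Comm. Math. Phys. 195 (1998).
- [FJMM] B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, *Quantum toroidal $\mathfrak{gl}_1$ and Bethe ansatz*, arXiv:1502.07194.
- [JKOS] M. Jimbo, H. Konno, S. Odake, J. Shiraishi, *Elliptic algebra $U_{q,p}(\widehat{\mathfrak{sl}}_2)$: Drinfeld currents and vertex operators*, Comm. Math. Phys. 199 (1999).
- [KK] T. Kojima, H. Konno, *The elliptic algebra $U_{q,p}(\widehat{\mathfrak{sl}}_N)$ and the Drinfeld realization of the elliptic quantum group $\mathcal B_{q,\lambda}(\widehat{\mathfrak{sl}}_N)$*, arXiv:math/0210383.
- [KO] H. Konno, K. Oshima, *Elliptic quantum toroidal algebra $U_{q,t,p}(\mathfrak{gl}_{1,tor})$ and affine quiver gauge theories*, Lett. Math. Phys. 113 (2023).
- [KS] H. Konno, A. Smirnov, *Elliptic quantum toroidal algebra $U_{t_1,t_2,p}(\mathfrak{gl}_{1,tor})$, vertex operators and $L$-operators*, arXiv:2406.00964.
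- [KS2] H. Konno, A. Smirnov, *Elliptic quantum toroidal algebra $U_{t_1,t_2,p}(\mathfrak{gl}_{N,tor})$ and elliptic stable envelopes for the $A^{(1)}_{N-1}$ quiver varieties*, arXiv:2510.22992.
- [N] A. Neguţ, *The shuffle algebra revisited*, Int. Math. Res. Not. 2014, no. 22.
- [Sch] O. Schiffmann, *Drinfeld realization of the elliptic Hall algebra*, J. Algebraic Combin. 35 (2012).
- [Sm] A. Smirnov, *Elliptic stable envelope for Hilbert scheme of points in the plane*, Selecta Math. 26 (2020).
- [SV] O. Schiffmann, E. Vasserot, *The elliptic Hall algebra and the K-theory of the Hilbert scheme of $\mathbb A^2$*, Duke Math. J. 162 (2013).
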